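\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qb}{\overline{\mathbb{Q}}_p}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\dR}{\mathrm{dR}}
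\newcommand{\GL}{\mathrm{GL}}
\newcommand{\LT}{\mathrm{LT}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{A converse to Sen's theorem on $p$-adic Lie extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Lie algebras and which conjugacy classes of Sen operators occur for totally ramified $p$-adic Lie extensions of $p$-adic fields. More generally, for a connected linear algebraic group $G$ over $\Qp$, we characterize the $B_{\dR}^+$-representations with $G$-structure that come, after a finite extension, from Galois representations with Zariski dense inertial image. We deduce a classification of the connected monodromy groups of Hodge--Tate representations together with their cocharacters.
\end{abstract}

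\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Sen's theorem computes the Lie algebra of the image of inertia in a $p$-adic Galois representation from a single operator. This paper solves the corresponding inverse problem. We state the answer first for Lie algebras, then for Hodge--Tate representations, and finally in a general form that implies both.

\subsection{Sen operators of $p$-adic Lie extensions}
Let $K$ be a finite extension of $\Qp$ and let $C$ be the completion of $\Qb$. Let $K_\infty/K$ be a totally ramified Galois extension whose group $\Gamma$ is a $p$-adic Lie group, with Lie algebra $\fh$. Sen \cite[Thm.~11, Thm.~12]{Sen80} constructs an element $\Theta_{K_\infty}\in\fh\otimes C$ which induces the Sen operator of every representation of $\Gamma$. He proves that it lies in $\fa\otimes C$ for no proper subspace $\fa\subset\fh$. This element governs much of the $p$-adic Hodge theory of the tower, for instance the locally analytic vectors of its completion \cite{BC16,GPP26}.

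Write $\Int(\fh)$ for the smallest algebraic subgroup of $\GL(\fh)$ whose Lie algebra contains $\ad\fh$. The orbit of $\Theta_{K_\infty}$ under $\Int(\fh)(C)$ meets $\fh\otimes\Qb$ (Proposition \ref{propnormalform}). We show that Sen's theorem is the only constraint on this orbit.

\begin{theorem}[Theorem \ref{thmlie}]\label{introlie}
Let $\fh$ be a finite-dimensional Lie algebra over $\Qp$ and let $\Theta\in\fh\otimes\Qb$. The following are equivalent.
\begin{enumerate}
\item Some finite extension $K$ of $\Qp$ has a totally ramified $p$-adic Lie extension with Lie algebra $\fh$ whose Sen operator is conjugate to $\Theta$ under $\Int(\fh)(C)$.
\item There is no proper ideal $\fa\subset\fh$ with $\Theta\in\fa\otimes\Qb$.
\end{enumerate}
\end{theorem}

Thus for simple $\fh$ every non-zero class occurs, whether or not it is semisimple and however large its eigenvalues are. The Lie algebra need not be split, reductive or algebraic.

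It is well known that $p$-adic Lie extensions are plentiful, cf.\ \cite[\S 3]{GPP26}. The difficulty is to prescribe the Sen operator exactly. One cannot enlarge the coefficient field to make room for the weights, since this changes $\fh$. To our knowledge, the cases of Theorem \ref{introlie} available before were abelian $\fh$, by Lubin--Tate theory, and those supplied by explicit or de Rham constructions such as the ones recalled next.

\subsection{Hodge--Tate groups}
Let $I_K$ be the inertia group of $K$. A Hodge--Tate representation of $I_K$ has an algebraic monodromy group $G$ over $\Qp$ and a cocharacter $\mu$ of $G_C$. If $G$ is connected, then $\mu$ factors through no proper $\Qp$-subgroup and the image of $I_K$ is open in $G(\Qp)$ \cite{Sen73}. The study of the pairs $(G,\mu)$ that arise goes back to Serre \cite{Ser79}.

\begin{theorem}[Theorem \ref{thmHT}]\label{introHT}
Fix $K$. Let $G$ be a connected linear algebraic group over $\Qp$ with unipotent radical $U$, and let $\mu$ be a cocharacter of $G_{\Qb}$.
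\begin{enumerate}
\item There is a Hodge--Tate representation $I_K\to G(\Qp)$ with open image and with cocharacter conjugate to $\mu$ if and only if the conjugacy class of $\mu$ is stable under $I_K$ and $\mu$ factors through no proper normal $\Qp$-subgroup of $G$.
\item It can be chosen de Rham if and only if, in addition, $\mu$ has a positive weight on every irreducible quotient of the $\Qp$-representation $U/[U,U]$.
\end{enumerate}
\end{theorem}

\begin{remark}
For reductive $G$, Wintenberger \cite{Win86} constructed examples by Fontaine--Laffaille theory, and Fontaine--Rapoport \cite{FR05} determined when admissible filtrations of a given type exist. The closest earlier result is due to Gleason--Lim--Xu \cite{GLX22}, extending Chen \cite{Che14}. For Hodge--Newton irreducible $(b,\mu)$, they produce a crystalline representation, over some finite extension of $\breve{\Q}_p$, whose image contains an open subgroup of the derived group. This gives the reductive case of Theorem \ref{introHT} if one may enlarge $K$. The new points in Theorem \ref{introHT} are that $K$ is fixed and that $G$ is arbitrary.
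\end{remark}

\subsection{Types of $B_{\dR}^+$-representations}\label{subsectiontypes}
Both theorems follow from a statement about Fontaine's refinement of the Sen operator \cite{Fon04}. Let $G$ be a connected linear algebraic group over $\Qp$ with Lie algebra $\fg$. Let $\chi$ be the cyclotomic character and $\ell=\log\chi$.

A \emph{type} for $G$ is a family $\xi=(s,\nu_0,\nu_1,\dots)$ in $\fg\otimes\Qb$ with $s$ semisimple, $\nu_0$ nilpotent and $[s,\nu_i]=-i\nu_i$ for all $i\geq0$. Put
\begin{equation}\label{eqcocycle}
\Theta=s+\nu_0,\qquad \nu(t)=\sum_i\nu_it^i,\qquad c_\xi(\sigma)=\exp\big(\ell(\sigma)\nu(t)\big)\,\chi(\sigma)^s.
\end{equation}
Then $c_\xi$ is a cocycle on an open subgroup of the Galois group, with values in $G(B_{\dR}^+)$. A cocycle \emph{has type $\xi$} if it is cohomologous to $c_\xi$ on some open subgroup. Every cocycle has a type (Proposition \ref{propnormalform}). In particular, every Galois representation into $G(\Qp)$ has one.

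Call a $\Qp$-representation $E$ of $G$ \emph{non-positive} if every $\nu_i$ acts on it by zero and the eigenvalues of $s$ on it lie in $\Z_{\leq0}$. Let $\fg_\Theta$ be the smallest ideal of $\fg$ with $\Theta\in\fg_\Theta\otimes\Qb$.

\begin{theorem}[Theorem \ref{thmmain}]\label{intromain}
A type $\xi$ is the type of a representation $\rho:\mathrm{Gal}(\Qb/K)\to G(\Qp)$ with $\rho(I_K)$ Zariski dense, for some $K$, if and only if the following two conditions hold.
\begin{enumerate}
\item[(C1)] There is no proper normal $\Qp$-subgroup $H\subset G$ with $\Theta\in\Lie(H)\otimes\Qb$.
\item[(C2)] Every extension $0\to V\to E\to\Qp\to0$ of representations of $G$ with $E$ non-positive splits.
\end{enumerate}
In that case $\rho$ can be chosen so that both its image and $\rho(I_K)$ have Lie algebra $\fg_\Theta$.
\end{theorem}

Condition (C2) is empty for reductive $G$. If one drops the density requirement, there is no condition at all (Corollary \ref{corall}). In particular, every $B_{\dR}^+$-representation becomes isomorphic, after a finite extension of $K$, to $V\otimes_{\Qp}B_{\dR}^+$ for a $\Qp$-representation $V$.

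\subsection{The method}
We start from a representation into a maximal torus $T$ with Sen operator $s$. After a generic unramified twist, the map from Galois deformations to $B_{\dR}^+$-deformations is smooth at this point. To see this, we shift the Sen weights by changing the $B_{\dR}^+$-lattice, and apply Tate duality to the modified object. Wu \cite[\S 3.4]{Wu24} uses this argument for the local model map of rank two $(\varphi,\Gamma)$-modules of weight zero. Smoothness is turned into actual $\Qp$-valued representations by an iteration modelled on the stability of fixed points when $H^1$ vanishes \cite{Sto80}.

The choice of $T$ matters. If $T$ is split, all nearby representations of the required type can be reducible, as happens near an ordinary representation. We take $T$ elliptic. Every Galois orbit of roots then sums to zero. This produces enough deformations of constant type to generate the derived Lie algebra of a Levi subgroup. The unipotent radical is added layer by layer, and (C2) is exactly what the first layer needs.

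\subsection{A question}
Theorem \ref{introlie} prescribes the Lie algebra, so it realizes some open subgroup of any given compact Lie group $\Gamma$. Our method does not control $\Gamma$ itself.

\begin{question}
Suppose that $\xi$ satisfies \textup{(C1)} and \textup{(C2)} and that $\fg_\Theta=\fg$. Is every open pro-$p$ subgroup of $G(\Qp)$ the image of a representation of type $\xi$?
\end{question}

\subsection{Outline}
Types are studied in \S\ref{sectiontypes}, where the necessity of (C1) and (C2) is proved. The cohomological input is in \S\ref{sectionunobstructed}. The representations are constructed in \S\ref{sectionconstruction}, and the theorems above are deduced in \S\ref{sectionmain}. Appendix \ref{appendix} contains the estimates for the iteration.

\subsection{Notation}
The letters $K,K_1,K'$ denote finite extensions of $\Qp$ in $\Qb$. We write $\cG_K=\mathrm{Gal}(\Qb/K)$, and $H^i(K,-)$ for continuous cohomology. The character $\chi$ has Hodge--Tate weight $1$. Unadorned tensor products are over $\Qp$. We put $B=B_{\dR}^+$, $B_N=B/t^N$ and $B_e=B_{\mathrm{cris}}^{\varphi=1}$. Recall that $B$ contains $\Qb$ and $W(\overline{\mathbb F}_p)$.

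Let $u:\cG_K\to\Z_p$ be the unramified homomorphism sending Frobenius to $1$. It is the coboundary of an element of $W(\overline{\mathbb F}_p)$.

Cocycles and Galois representations are continuous. A cocycle $c:\cG_K\to G(B)$ satisfies $c(\sigma\tau)=c(\sigma)\sigma(c(\tau))$. For $g\in G(B)$ we put $(g*c)(\sigma)=g\,c(\sigma)\,\sigma(g)^{-1}$, and we write $c\sim c'$ if $c'=g*c$ for some $g$. The same notation is used over $B_N$.

Algebraic groups and their representations are defined over $\Qp$ unless stated otherwise. Lie algebras are denoted by the corresponding fraktur letters. The \emph{rational hull} of $x\in\fg\otimes C$ is the smallest subspace $\fa\subset\fg$ with $x\in\fa\otimes C$. The logarithm is defined and continuous on the union of the compact subgroups of $G(\Qp)$. The Lie algebra of a compact subgroup is spanned by the logarithms of its elements.

The \emph{algebraic hull} of a subalgebra $\fh\subset\mathfrak{gl}_n$ is the smallest algebraic subgroup $G$ with $\fh\subset\fg$. It is connected and normalizes every ideal of $\fh$. By Chevalley's theorem \cite[Cor.~7.9]{Bor91}, $[\fg,\fg]=[\fh,\fh]$. Condition (C1) says that $G$ is the algebraic hull of $\fg_\Theta$, so it implies $[\fg,\fg]\subset\fg_\Theta$.

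\section{Types}\label{sectiontypes}
Throughout, $G$ is a connected linear algebraic group. This section puts cocycles into normal form and finds the constraints imposed by a Zariski dense image.

\subsection{Recollection on Tate--Sen theory}
We use the following results of \cite{Tat67,Sen80}, see also \cite{Fon04}. Let $X$ be a finite-dimensional semilinear $C$-representation of $\cG_K$ with Sen operator $\Theta_X$. Then $\ker\Theta_X=C\otimes_KH^0(K,X)$, the $K$-spaces $H^0(K,X)$ and $H^1(K,X)$ have the same dimension, and $H^i(K,X)=0$ for $i\geq2$. The class of $\ell$ is a $K$-basis of $H^1(K,C)$ and of $H^1(K,B_{\dR})$.

A cocycle $c:\cG_K\to G(C)$ has a Sen operator $\Theta_c\in\fg\otimes C$, and $\Theta_{g*c}=\Ad(g)\Theta_c$.

\begin{theorem}[{\cite[Thm.~11]{Sen80}}]\label{thmsen}
For a representation $\rho:I_K\to G(\Qp)$, the Lie algebra of $\rho(I_K)$ is the rational hull of $\Theta_\rho$.
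\end{theorem}

Let $X$ be a finite free semilinear $B$-representation. We call $N\geq1$ \emph{large for $X$} if no eigenvalue of the Sen operator of $X/t$ is an integer $\leq-N$. In that case $t^iX/t^{i+1}X$ has no cohomology for $i\geq N$. D\'evissage and passage to the limit give
\begin{equation}\label{eqdevissage}
\begin{gathered}
H^i(K,X)=H^i(K,X/t^N)\ \text{ for all }i,\qquad H^2(K,X)=0,\\
\dim_KH^0(K,X)=\dim_KH^1(K,X).
\end{gathered}
\end{equation}
For a $\Qp$-representation $V$, ``large for $V$'' means large for $V\otimes B$.

\subsection{A normal form}
We call $s$ \emph{integral} if $s=d\mu$ for a cocharacter $\mu$, and then put $\chi^s=\mu\circ\chi$. Otherwise we put $\chi^s=\exp(\ell s)$. A type $\xi$ is \emph{defined over $K$} if $s$ and the $\nu_i$ lie in $\fg\otimes K$, and if in the non-integral case $\exp(\ell s)$ converges on $\cG_K$ and $\chi=\exp\ell$ there.

The element $\nu(t)$ is nilpotent, since it is block triangular for the eigenspaces of $s$, with diagonal part $\nu_0$. It satisfies $\Ad(\chi(\sigma)^s)\sigma(\nu(t))=\nu(t)$. Hence \eqref{eqcocycle} defines a cocycle on $\cG_K$. Its Sen operator is $\Theta$.

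The next statement is the Galois analogue of the normal form of a logarithmic connection, cf.\ \cite{BV83}.

\begin{proposition}\label{propnormalform}
Let $c:\cG_K\to G(B)$ be a cocycle.
\begin{enumerate}
\item Let $\xi$ be a type defined over $K$, and let $N\geq1$ be such that $\ad s$ has no integer eigenvalue $\leq-N$. If $c\sim c_\xi$ over $B_N$, then $c\sim c_\xi$.
\item The cocycle $c$ has a type.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $c\equiv c_\xi$ modulo $t^i$ with $i\geq1$. Then $cc_\xi^{-1}$ modulo $t^{i+1}$ is a cocycle in $X_i=\fg\otimes(t^iB/t^{i+1}B)$, where the action is twisted by $c_\xi$. If its class vanishes, we get $c\equiv c_\xi$ modulo $t^{i+1}$ after replacing $c$ by $g*c$ for some $g\equiv1$ modulo $t^i$. The Sen operator of $X_i$ is $\ad\Theta+i$.

(1) As $G$ is smooth, we may assume $c\equiv c_\xi$ modulo $t^N$. We have $H^1(K,X_i)=0$ for $i\geq N$, and the successive corrections converge $t$-adically.

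(2) Send a representation $E$ of $G$ to the Sen module of $E\otimes C$, twisted by $c$, and extend scalars to $\Qb$. This is a fiber functor over $\Qb$, so it is isomorphic to $E\mapsto E\otimes\Qb$. Thus, after enlarging $K$ and replacing $c$ by some $g*c$, we have $c\equiv\exp(\ell\Theta)$ modulo $t$ with $\Theta\in\fg\otimes K$. Let $\Theta=s+\nu_0$ be the Jordan decomposition. Enlarge $K$ so that $(s,\nu_0,0,\dots)$ is defined over $K$.

Suppose that $c\equiv c_\xi$ modulo $t^i$ for $\xi=(s,\nu_0,\dots,\nu_{i-1},0,\dots)$. Let $\fg_{-i}=\ker(\ad s+i)\subset\fg\otimes K$. Setting $\nu_i=x$ with $x\in\fg_{-i}$ changes $c_\xi$ modulo $t^{i+1}$ by the cocycle
\[
\sigma\longmapsto t^i\sum_{j\geq0}\frac{\ell(\sigma)^{j+1}}{(j+1)!}(\ad\nu_0)^jx .
\]
These cocycles represent all of $H^1(K,X_i)$. Indeed, only the summand $\fg_{-i}\otimes_KCt^i$ has cohomology. A complete flag of $\fg_{-i}$ stable under $\ad\nu_0$ filters this summand by copies of $C$, and the claim follows by induction along the flag from $H^1(K,C)=K\ell$. So we can choose $\nu_i$ and pass to $t^{i+1}$. The limit gives the result.
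\end{proof}

\subsection{Non-positive representations}
Let $\xi$ be a type defined over $K$. For a representation $E$ of $G$, write $E_\xi$ for $E\otimes B$ with the action twisted by $c_\xi$.

\begin{lemma}\label{lemmanonpositive}
We have $\dim_KH^0(K,E_\xi)\leq\dim E$, with equality if and only if $E$ is non-positive.
\end{lemma}
\begin{proof}
The $t$-adic filtration gives $\dim_KH^0(K,E_\xi)\leq\sum_{i\geq0}\dim\ker(\Theta+i)\leq\dim E$. So for the second assertion we may assume that the eigenvalues of $s$ lie in $\Z_{\leq0}$. Choose a basis $(e_j)$ of $E\otimes K$ with $se_j=-i_je_j$. In the basis $(t^{i_j}e_j)$ of $E_\xi[1/t]$, an element $\sigma$ has matrix $\exp(\ell(\sigma)\nu)$, where $\nu$ is the matrix of $\sum_i\nu_i$ in the basis $(e_j)$. Note that $\nu=0$ if and only if every $\nu_i$ acts by zero.

If $\nu=0$, the vectors $t^{i_j}e_j\in E_\xi$ are invariant and equality holds. Otherwise choose $v$ with $\nu v\neq0=\nu^2v$. Then $v$ and $\nu v$ span an extension of $B_{\dR}$ by itself with class $\ell\neq0$. So $E_\xi[1/t]$ is not a trivial $B_{\dR}$-representation, and the inequality is strict.
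\end{proof}

\begin{lemma}\label{lemmairreducible}
If \textup{(C2)} fails, it fails for an extension $E$ with $V$ irreducible. For such an extension, the unipotent radical of the image of $G$ in $\GL(E)$ is the group of translations $\mathrm{Hom}(\Qp,V)=V$.
\end{lemma}
\begin{proof}
Subquotients of non-positive representations are non-positive. Replace $E$ by a minimal subrepresentation that surjects onto $\Qp$. Then $V\neq0$, and by minimality the extension stays non-split modulo a maximal subrepresentation of $V$.

Now let $V$ be irreducible and let $\overline G\subset V\rtimes\GL(V)$ be the image of $G$. Its image in $\GL(V)$ is reductive. The intersection $\overline G\cap V$ is a subrepresentation of $V$. It is non-zero, since otherwise $\overline G$ would be reductive and $E$ would split.
\end{proof}

\begin{proposition}\label{propnecessary}
If $\rho:\cG_K\to G(\Qp)$ has type $\xi$ and $\rho(I_K)$ is Zariski dense, then \textup{(C1)} and \textup{(C2)} hold.
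\end{proposition}
\begin{proof}
The operator $\Theta_\rho$ is conjugate to $\Theta$, so (C1) follows from Theorem \ref{thmsen}. Let $E$ be as in (C2). By Lemma \ref{lemmanonpositive} it is de Rham with weights $\leq0$. By Lemma \ref{lemmaderham} below, some lift of $1\in\Qp$ is fixed by an open subgroup of $I_K$. Since $G$ is connected, the image of this subgroup is still Zariski dense. So the lift is fixed by $G$.
\end{proof}

\begin{lemma}\label{lemmaderham}
Let $E$ be a de Rham representation of $I_K$ with weights $\leq0$, and let $\lambda:E\to\Qp$ be a non-zero invariant linear form. There is $e\in E$, fixed by an open subgroup, with $\lambda(e)\neq0$.
\end{lemma}
\begin{proof}
De Rham representations are potentially semistable \cite{Ber02}, so we may assume that $E$ is semistable. Let $D=D_{\mathrm{st}}(E)$. Its filtration satisfies $\mathrm{Fil}^0=D$, so $t_H\geq0$ on every subobject. The monodromy operator lowers slopes. Hence the part of negative slope is a subobject, and it vanishes by weak admissibility. The part $D_0$ of slope zero is therefore killed by the monodromy operator.

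The residue field is algebraically closed, so $D_0$ is spanned by vectors fixed by $\varphi$. These vectors lie in $\mathrm{Fil}^0(B_{\mathrm{cris}}\otimes E)^{\varphi=1}=E$ and are invariant. Finally, $\lambda$ is non-zero on $D_0$ because $D_{\mathrm{st}}(\Qp)$ has slope zero.
\end{proof}

\section{Unobstructed representations}\label{sectionunobstructed}
Here $V$ is a $\Qp$-representation of $\cG_K$. We study the kernel and the cokernel of the map $H^1(K,V)\to H^1(K,V\otimes B)$.

\begin{definition}
We write $H^1_+(K,V)$ for the kernel of this map. We call $V$ \emph{unobstructed} if the map is surjective and $H^2(K,V)=0$.
\end{definition}

\begin{proposition}\label{propcriterion}
If $(B_e\otimes V^*(1))^{\cG_K}=0$, then $V$ is unobstructed.
\end{proposition}
\begin{proof}
We use Berger's $B$-pairs $P=(P_e,P^+_{\dR})$ \cite{Ber08}. By definition, $H^i(P)$ is the continuous hypercohomology of $P_e\oplus P^+_{\dR}\to P^+_{\dR}[1/t]$. It agrees with Galois cohomology when $P$ comes from a representation, and $H^2(P)$ is dual to $H^0(P^*(1))$. See \cite[\S 2.1, \S 5]{Nak14}, which rests on \cite{Liu08}.

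Let $N$ be large for $V$. Put $P=(V\otimes B_e,V\otimes B)$ and $P'=(V\otimes B_e,V\otimes t^NB)$. There is an exact sequence
\[
H^1(K,V)\to H^1(K,V\otimes B_N)\to H^2(P')\to H^2(K,V)\to H^2(K,V\otimes B_N)=0 .
\]
The dual of $H^2(P')$ is a subspace of $(B_e\otimes V^*(1))^{\cG_K}$, so it vanishes. We conclude by \eqref{eqdevissage}.
\end{proof}

\begin{lemma}\label{lemmakernel}
Let $\rho:\cG_K\to G(\Qp)$ satisfy $\rho\sim c_\xi$. If a representation $V$ of $G$ is not non-positive, then $\dim_{\Qp}H^1_+(K,V)\geq[K:\Qp]$.
\end{lemma}
\begin{proof}
Tate's Euler characteristic formula gives $\dim_{\Qp}H^1(K,V)\geq[K:\Qp]\dim V$. By \eqref{eqdevissage} and Lemma \ref{lemmanonpositive}, $\dim_KH^1(K,V\otimes B)\leq\dim V-1$.
\end{proof}

\section{Construction of representations}\label{sectionconstruction}
We construct a representation first into a torus (\S\ref{subsectiontori}), then into a Levi subgroup (\S\ref{subsectionreductive}), and finally into $G$ (\S\ref{subsectionunipotent}).

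Fix a Levi decomposition $G=U\rtimes L$. Let $U_1=U$, $U_{i+1}=[U,U_i]$ and $W_i=U_i/U_{i+1}$. The $W_i$ are representations of $L$. Let $L'$ be the derived group of $L$.

Fix a maximal torus $T\subset L$ which is \emph{elliptic}, meaning that $T\cap L'$ is anisotropic, and which lies in a Borel subgroup defined over $\Qp^{\mathrm{ur}}$. Every connected reductive $\Qp$-group has such a torus. These are the maximally unramified elliptic tori, see \cite[\S 2.4]{DeB06} and \cite[\S 3.4]{Kal19}. The Borel subgroup is used only for Theorem \ref{thmHT}.

\begin{hypothesis}\label{hypothesis}
The type $\xi$ satisfies (C1) and (C2). Moreover $s\in\ft\otimes K_1$ and $\nu_i\in\fg\otimes K_1$ for all $i$.
\end{hypothesis}

We assume this in the whole section. Call a finite extension $K/K_1$ \emph{allowed} if either $s$ is not integral or $K/K_1$ is unramified.

Let $\fl_\Theta$ be the image of $\fg_\Theta$ in $\fl$, and put $\ft_\Theta=\ft\cap\fl_\Theta$. Since $\fl'\subset\fl_\Theta$, we have $\fl_\Theta=\ft_\Theta+\fl'$ and $s\in\ft_\Theta\otimes K_1$. Moreover
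\begin{equation}\label{eqdense}
d\alpha|_{\ft_\Theta}\neq0\quad\text{for every non-trivial character $\alpha$ of $T_{\Qb}$.}
\end{equation}
Otherwise, let $S$ be the identity component of the common kernel of the Galois conjugates of $\alpha$. It is a proper subtorus whose Lie algebra contains $\ft_\Theta\supset\ft\cap\fl'$. Then the normal subgroup $USL'$ contradicts (C1).

\subsection{Tori}\label{subsectiontori}
\begin{proposition}\label{proptorus}
There are an allowed extension $K$ over which $\xi$ is defined, with $[K:\Qp]\geq\dim W_1$, and a homomorphism $\rho_0:\cG_K\to T(\Qp)$ with the following properties.
\begin{enumerate}
\item $\rho_0=h*\chi^s$ for some $h\in T(B)$, and $\log\rho_0$ takes values in $\ft_\Theta$.
\item The representations $\fl'$ and $W_i$ are unobstructed for $\rho_0$.
\item For some $F\in\cG_K$, the roots of $L$ take distinct non-zero values on $x_0=\log\rho_0(F)$.
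\end{enumerate}
\end{proposition}
\begin{proof}
Let $\chi_{\LT}:\cG_{K_1}\to\mathcal O_{K_1}^\times$ be a Lubin--Tate character. If $s=d\mu$, put $K=K_1$ and $\rho_1=\mathrm{N}_{K_1/\Qp}\circ\mu\circ\chi_{\LT}$. Otherwise put $\rho_1=\exp\mathrm{Tr}_{K_1/\Qp}(s\log\chi_{\LT})$, with $K$ so large that this converges on $\cG_K$ and that $\xi$ is defined over $K$. In both cases $\rho_1$ takes values in $T(\Qp)$, and
\[
\log\rho_1=\sum_{\tau:K_1\to\Qb}\tau(s)\,\log(\tau\circ\chi_{\LT})
\]
takes values in $\ft_\Theta$. The character $\tau\circ\chi_{\LT}$ has weight $1$ if $\tau$ is the inclusion and weight $0$ otherwise \cite[Ch.~III, App.]{Ser68}. So the cocycle $\rho_1\chi^{-s}$ has Sen operator zero.

Therefore $E\mapsto H^0(K,E\otimes C)$, with the action twisted by $\rho_1\chi^{-s}$, is a fiber functor over $K$ on the representations of $T$. It defines a class in $H^1(K,T)$. As $K^{\mathrm{ur}}$ has dimension $\leq1$, we have $H^1(K^{\mathrm{ur}},T)=0$. So after an unramified extension of $K$ we have $\rho_1\sim\chi^s$ over $C$. The same then holds over $B$, by Proposition \ref{propnormalform}(1) for $T$ with $N=1$. A further unramified extension gives $[K:\Qp]\geq\dim W_1$. We now fix $K$.

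Put $\rho_0=\rho_1\exp(ux)$ for a small $x\in\ft_\Theta$. Since $u$ is a coboundary in $W(\overline{\mathbb F}_p)$, property (1) holds. Let $F$ be a lift of Frobenius, so that $x_0=\log\rho_1(F)+x$. By \eqref{eqdense}, property (3) holds for $x$ outside finitely many proper affine subspaces.

For (2), let $V$ be one of the finitely many irreducible $T$-summands of $\fl'$ and of the $W_i$. By Proposition \ref{propcriterion} it suffices that $D_{\mathrm{cris}}(V^*(1))^{\varphi=1}=0$. This holds if $V$ is trivial, as $D_{\mathrm{cris}}(\Qp(1))$ has slope $-1$. Otherwise $V$ is a field on which $T$ acts through a non-trivial character $\alpha$. Let $f$ be the residue degree of $K$. Passing from $\rho_1$ to $\rho_0$ multiplies the linear operator $\varphi^f$ on $D_{\mathrm{cris}}(V^*(1))$ by the scalar $\exp(d\alpha(x))^{\pm1}$. By \eqref{eqdense}, the product does not have the eigenvalue $1$ for $x$ outside finitely many proper affine subspaces. We choose $x$ outside all these subspaces.
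\end{proof}

\subsection{The reductive quotient}\label{subsectionreductive}
We keep $K$, $\rho_0$, $h$ and $x_0$ as in Proposition \ref{proptorus}.

\begin{proposition}\label{propreductive}
There is a homomorphism $\rho_L:\cG_K\to L(\Qp)$, cohomologous to the image of $c_\xi$ in $L(B)$, such that $\rho_L(\cG_K)$ has Lie algebra $\fl_\Theta$ and all the $W_i$ are unobstructed for $\rho_L$.
\end{proposition}
\begin{proof}
In this proof $\xi$, $\nu_i$ and $\Theta$ denote their images for $L$. All the $\nu_i$ lie in $\fl'\otimes K$. Let $M$ be the identity component of the centralizer of $s$ in $L_K$. It is reductive, contains $T_K$ and commutes with $\chi^s$. So conjugating the $\nu_i$ by an element of $M(K)$ does not change the class of $c_\xi$.

\textit{Step 1: normalizing the type.} The $M$-orbit of $\nu_0$ spans the sum of those simple factors of $\fm\otimes_K\Qb$ in which $\nu_0$ has a non-zero component. Since $M(K)$ is Zariski dense in $M$, we may assume that $\nu_0$ has a non-zero component in every root space of these factors.

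By Jacobson--Morozov there is a cocharacter $\lambda_0$ of $M$ over $K$ acting on $\nu_0$ with weight $2$. Choose a Galois-invariant $\Q$-linear map $\pi:\Qb\to\Q$ with $\pi(1)=1$, for example the normalized trace to $\Qp$ followed by a projection to $\Q$. Apply $-\pi$ to the coefficients of $s\in X_*(T)\otimes_\Z\Qb$ and clear denominators. This gives a cocharacter $\lambda_1$ of $T$ over $K$ which is central in $M$. It has positive weight on $\ker(\ad s+i)$ for every $i\geq1$.

For $r$ large, $\lambda=\lambda_0\lambda_1^r$ has weights $\geq4$ on these kernels. For $\epsilon=p^{2k}$, put $\nu_\epsilon=\Ad(\lambda(p^k))\nu(t)$. As $k\to\infty$ we have
\begin{equation}\label{eqcontract}
\nu_\epsilon=\epsilon\nu_0+O(\epsilon^2),\qquad c_\xi\sim\exp\big(\ell\Ad(h)\nu_\epsilon\big)\rho_0 .
\end{equation}

\textit{Step 2: a first order deformation.} Write $\fl'=(\ft\cap\fl')\oplus\bigoplus_OV_O$. Here $O$ runs over the $\cG_{\Qp}$-orbits of roots, and $V_O\otimes\Qb$ is the sum of the root spaces in $O$. Call $O$ \emph{good} if it contains a root $\alpha$ such that either $d\alpha(s)\neq0$ or $\nu_0$ has a non-zero $\alpha$-component.

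Let $\cG_K$ act on $\fl'$ through $\rho_0$. The element $n=\Ad(h)\nu_0$ of $\fl'\otimes B$ is invariant, so $\ell n$ is a cocycle. As $\fl'$ is unobstructed, we can write
\begin{equation}\label{eqfirstorder}
\ell(\sigma)n=y(\sigma)+\sigma b-b,\qquad y\in Z^1(K,\fl'),\quad b\in\fl'\otimes B.
\end{equation}
We claim that $y$ can be chosen so that its component $y_O$ has non-zero class for every good $O$.

If $\nu_0$ has a non-zero component in $V_O\otimes K$, this is automatic. Indeed, for the action twisted by $\chi^s$, the kernel of $\ad s$ is a trivial direct summand of $V_O\otimes C$ containing that component, and $\ell\neq0$ in $H^1(K,C)$.

Suppose instead that $d\alpha(s)\neq0$ for some $\alpha\in O$. The sum of the roots in $O$ is a Galois-invariant element of the root lattice. It vanishes because $T$ is elliptic. So the eigenvalues of $s$ on $V_O$ sum to zero and are not all zero. Hence they do not all lie in $\Z_{\leq0}$. Lemma \ref{lemmakernel}, applied to $T$ and the type $(s,0,\dots)$, gives $H^1_+(K,V_O)\neq0$. We are free to change $y_O$ by a class in this space, which proves the claim.

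The group $\rho_0(\cG_K)$ is abelian and $\rho_0(F)-1$ is invertible on $V_O$, so $H^1(\rho_0(\cG_K),V_O)=0$. By inflation--restriction, for every good $O$ there is $\tau_O\in\ker\rho_0$ with $y_O(\tau_O)\neq0$.

\textit{Step 3: generating $\fl'$.} Let $x_0'$ be the projection of $x_0$ to $\fl'$ along the center of $\fl$. Let $\fa$ be the subalgebra generated by $x_0'$ and the $y(\tau_O)$. We show that $\fa=\fl'$.

By Proposition \ref{proptorus}(3), the characteristic polynomials of $\ad x_0'$ on the $V_O$ are irreducible, pairwise distinct and non-zero at $0$. Hence $\fa$ contains $V_O$ for every good $O$.

By (C1), each simple ideal of $\fl'$ has a simple factor $\fk$ over $\Qb$ in which $\Theta$ has a non-zero component. It suffices to show that $\fk\subset\fa\otimes\Qb$. Suppose first that $s$ has a non-zero component in $\fk$. The subalgebra generated by $[s,\fk]$ is normalized by $[s,\fk]$ and by the centralizer of $s$. So it is a non-zero ideal, and equals $\fk$. All the roots occurring in $[s,\fk]$ lie in good orbits, so we are done. If the component of $s$ is zero, then $\fk$ is a simple factor of $\fm\otimes_K\Qb$ in which $\nu_0$ is non-zero. By Step 1, all its roots lie in good orbits.

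\textit{Step 4: an actual deformation.} Choose $N$ large for $\fl$ and for all the $W_i$. Apply $\exp(\epsilon b)*$ to the cocycle in \eqref{eqcontract} over $B_N$. By \eqref{eqfirstorder} we get
\[
c_\xi\sim\exp\big(\epsilon y+O(\epsilon^2)\big)\rho_0\quad\text{over }B_N,
\]
where the error term takes values in $\fl'\otimes B_N$ and is uniform on $\cG_K$. Since $y$ takes values in $\fl'$, Proposition \ref{propnewton} gives, for small $\epsilon$, a homomorphism
\[
\rho_\epsilon=\exp(a_\epsilon)\rho_0:\cG_K\to L(\Qp),\qquad a_\epsilon=\epsilon y+O(\epsilon^2):\cG_K\to\fl',
\]
with $\rho_\epsilon\sim c_\xi$ over $B_N$. By Proposition \ref{propnormalform}(1), $\rho_\epsilon\sim c_\xi$. The $W_i$ have the same Sen weights for $\rho_\epsilon$ as for $\rho_0$. So they remain unobstructed for small $\epsilon$, by Lemma \ref{lemmalinear}(3).

Let $\fh_\epsilon$ be the Lie algebra of $\rho_\epsilon(\cG_K)$. It contains $\log\rho_\epsilon(F)$ and $\epsilon^{-1}\log\rho_\epsilon(\tau_O)$, which tend to $x_0$ and $y(\tau_O)$. Generating $\fl'$ is an open condition on finite families. By Step 3, $\fh_\epsilon$ projects onto $\fl'$ for small $\epsilon$. Taking brackets gives $\fl'\subset\fh_\epsilon$, so $\fh_\epsilon$ is an ideal.

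As $\rho_\epsilon$ and $\rho_0$ agree modulo $L'$, we have $\fh_\epsilon\subset\fl_\Theta$. By Theorem \ref{thmsen}, $\fh_\epsilon\otimes C$ contains a conjugate of $\Theta$, so $\fh_\epsilon=\fl_\Theta$. We take $\rho_L=\rho_\epsilon$.
\end{proof}

\subsection{The unipotent radical}\label{subsectionunipotent}
\begin{proposition}\label{propconstruction}
Under Hypothesis \ref{hypothesis}, there are an allowed extension $K$ and a homomorphism $\rho:\cG_K\to G(\Qp)$ with $\rho\sim c_\xi$, such that $\rho(\cG_K)$ and $\rho(I_K)$ both have Lie algebra $\fg_\Theta$.
\end{proposition}
\begin{proof}
Take $K$ and $\rho_L$ as above. By (C1), the image of $\rho_L$ is Zariski dense in $L$. Choose $c\sim c_\xi$ whose image in $L(B)$ is $\rho_L$.

\textit{Step 1: lifting through one layer.} Suppose that the image of $c$ in $(G/U_i)(B)$ takes values in $(G/U_i)(\Qp)$. Since $H^2(K,W_i)=0$, this image lifts to a homomorphism $\rho'$ into $(G/U_{i+1})(\Qp)$. Modulo $U_{i+1}$ we then have $c=x\rho'$ with $x\in Z^1(K,W_i\otimes B)$. As $W_i$ is unobstructed, $x(\sigma)=y(\sigma)+\sigma b-b$ with $y\in Z^1(K,W_i)$ and $b\in W_i\otimes B$. Let $g\in U_i(B)$ lift $b$. The image of $g*c$ modulo $U_{i+1}$ is $y\rho'$, which is $\Qp$-valued.

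After finitely many steps we obtain $\rho:\cG_K\to G(\Qp)$ with $\rho\sim c_\xi$. At each step we may change $y$ by any cocycle with class in $H^1_+(K,W_i)$. We use this freedom only for $i=1$, where we take $\rho'=\rho_L$. From now on $x$ and $y$ refer to this first step, and $W=W_1$.

\textit{Step 2: the choice of $y$.} We arrange that
\begin{equation}\label{eqnonzero}
f_*y\neq0\text{ in }H^1(K,V)\quad\text{for every surjection $f:W\to V$ with $V$ irreducible.}
\end{equation}
The representation $W$ of $L$ is semisimple, so we can treat each isotypic component $V^m$ separately.

Suppose that $V$ is non-positive. The map $f$ gives a surjection $G\to V\rtimes L$. The affine action of this group on $V$ defines a non-split extension $E$ of $\Qp$ by $V$. The class of the extension $E_\xi$ is $f_*x$. If it were zero, then $E_\xi\simeq V_\xi\oplus B$, and $E$ would be non-positive by Lemma \ref{lemmanonpositive}. This contradicts (C2). So $f_*x\neq0$, and hence $f_*y\neq0$ for every choice of $y$.

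Suppose that $V$ is not non-positive. Let $D$ be the division algebra $\End_L(V)$. For this $V$, condition \eqref{eqnonzero} says that the components $y_1,\dots,y_m\in H^1(K,V)$ of $y$ are linearly independent over $D$. Each $y_j$ can be chosen freely in a coset of $H^1_+(K,V)$. By Lemma \ref{lemmakernel},
\[
\dim_DH^1_+(K,V)\geq\frac{[K:\Qp]}{\dim_{\Qp}D}\geq\frac{\dim W}{\dim V}\geq m .
\]
So no such coset lies in the span of fewer than $m$ vectors, and we can choose the $y_j$ one after another.

\textit{Step 3: the abelian quotient.} The space $\fg/\fg_\Theta$ is a quotient of $\fg/[\fg,\fg]=\fl/\fl'\oplus W^L$. So $\log(y\rho_L)$ defines a homomorphism $\psi:\cG_K\to\fg/\fg_\Theta$. It is unramified, by Theorem \ref{thmsen} applied to $y\rho_L$. It takes values in the image of $W^L$, because $\log\rho_L$ takes values in $\fl_\Theta$. Hence $\psi$ is the image of $uw$ for some $w\in W^L$.

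The class of $uw$ lies in $H^1_+(K,W)$. Replacing $y$ by $y-uw$, we get $\psi=0$. This changes only the trivial isotypic component, which is non-positive. So \eqref{eqnonzero} still holds.

\textit{Step 4: the image.} Let $H$ be the Zariski closure of $\rho(\cG_K)$. It surjects onto $L$, so the image of $H\cap U$ in $W$ is a subrepresentation. Suppose that it is killed by some $f$ as in \eqref{eqnonzero}. Then the image of $H$ in $V\rtimes L$ is the graph of an algebraic cocycle $L\to V$. This cocycle is a coboundary because $L$ is reductive, which contradicts $f_*y\neq0$. Thus $H\cap U$ surjects onto $U/[U,U]$, and $H=G$.

The Lie algebra of $\rho(I_K)$ is normalized by $\rho(\cG_K)$, so it is an ideal of $\fg$. It is the rational hull of a conjugate of $\Theta$, so it equals $\fg_\Theta$. Since $\psi=0$, the Lie algebra of $\rho(\cG_K)$ is contained in $\fg_\Theta$ as well.
\end{proof}

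\section{The main theorems}\label{sectionmain}
It remains to choose suitable types and apply Proposition \ref{propconstruction}.

\subsection{General types}
\begin{theorem}\label{thmmain}
A type $\xi$ is the type of some $\rho:\cG_K\to G(\Qp)$ with $\rho(I_K)$ Zariski dense if and only if it satisfies \textup{(C1)} and \textup{(C2)}. In that case $\rho$ can be chosen with $\Lie\rho(\cG_K)=\Lie\rho(I_K)=\fg_\Theta$.
\end{theorem}
\begin{proof}
Necessity is Proposition \ref{propnecessary}. For the converse, conjugating $\xi$ by $G(\Qb)$ changes neither the conditions nor the class of $c_\xi$ on a small open subgroup. As $T$ is a maximal torus of $G$, we may assume $s\in\ft\otimes\Qb$. Then Proposition \ref{propconstruction} applies. A subgroup with Lie algebra $\fg_\Theta$ is Zariski dense by (C1).
\end{proof}

\begin{corollary}\label{corall}
Every cocycle $\cG_K\to G(B_{\dR}^+)$ is cohomologous, on an open subgroup, to a homomorphism into $G(\Qp)$.
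\end{corollary}
\begin{proof}
The cocycle has a type $\xi$. We argue by induction on $\dim G$. By Theorem \ref{thmmain} we may assume that (C1) or (C2) fails. It suffices to conjugate $\xi$ into the Lie algebra of a proper subgroup.

If $\Theta\in\Lie(H)\otimes\Qb$ with $H$ normal, the same holds for $s$, for $\nu_0$, and for $\nu_i=-[s,\nu_i]/i$ with $i\geq1$. If (C2) fails, take $E$ as in Lemma \ref{lemmairreducible}. The $\nu_i$ kill $E$, and $s$ kills some lift of $1$ in $E\otimes\Qb$. The group $G(\Qb)$ is transitive on these lifts. So a conjugate of $\xi$ lies in the Lie algebra of the stabilizer of a rational lift.
\end{proof}

\subsection{Lie algebras}
If only $\Theta$ is prescribed, condition (C2) can always be met.

\begin{lemma}\label{lemmacomplete}
Suppose that $\Theta\in\fg\otimes K$ satisfies \textup{(C1)}, and let $\Theta=s+\nu_0$ be its Jordan decomposition. There are a finite unramified extension $K'/K$ and elements $\nu_i\in\fg\otimes K'$, $i\geq1$, such that $(s,\nu_0,\nu_1,\dots)$ is a type satisfying \textup{(C2)}.
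\end{lemma}
\begin{proof}
Let $(e_{ij})_j$ be a basis of $\ker(\ad s+i)\subset\fg\otimes K$. Take $K'$ of degree at least $\dim\fg$, with a $K$-basis $(\omega_j)$. Put $\nu_i=\sum_j\omega_je_{ij}$.

Suppose that (C2) fails, and take $E$ and $V$ as in Lemma \ref{lemmairreducible}. As $\nu_i$ kills $E$, so does every $e_{ij}$. Thus $\ad s$ has no negative integer eigenvalue on the image of $\fg$ in $\End(E)$. This image contains $V$, on which the eigenvalues of $s$ lie in $\Z_{\leq0}$. So $s$ kills $V$, and being semisimple it kills $E$. Then $\Theta$ kills $E$. By (C1), $G$ acts trivially on $E$, a contradiction.
\end{proof}

\begin{theorem}\label{thmlie}
Let $\fh$ be a finite-dimensional Lie algebra over $\Qp$ and $\Theta\in\fh\otimes\Qb$. There is a totally ramified $p$-adic Lie extension $K_\infty/K$, for some $K$, with Lie algebra $\fh$ and $\Theta_{K_\infty}\in\Int(\fh)(C)\cdot\Theta$ if and only if $\Theta$ lies in $\fa\otimes\Qb$ for no proper ideal $\fa$ of $\fh$.
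\end{theorem}
\begin{proof}
Ideals are stable under $\Int(\fh)$, so necessity follows from Sen's theorem. For the converse, embed $\fh$ in some $\mathfrak{gl}_n$ by Ado's theorem, and let $G$ be its algebraic hull. Then $\fh$ is an ideal of $\fg$, so $\fg_\Theta$ is an ideal of $\fh$. By assumption $\fg_\Theta=\fh$, and (C1) holds.

Lemma \ref{lemmacomplete} and Theorem \ref{thmmain} give $\rho:\cG_K\to G(\Qp)$ with $\Lie\rho(\cG_K)=\Lie\rho(I_K)=\fh$ and $\Theta_\rho\in\Ad(G(C))\Theta$. After a finite unramified extension we have $\rho(\cG_K)=\rho(I_K)$. Since $G$ acts on $\fh$ through $\Int(\fh)$, the fixed field of $\ker\rho$ has the required properties.
\end{proof}

\subsection{Hodge--Tate representations}
\begin{theorem}\label{thmHT}
Fix $K$ and a cocharacter $\mu$ of $G_{\Qb}$. There is a Hodge--Tate representation $I_K\to G(\Qp)$ with open image and cocharacter conjugate to $\mu$ if and only if
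\begin{enumerate}
\item the conjugacy class of $\mu$ is stable under $I_K$, and
\item $\mu$ factors through no proper normal $\Qp$-subgroup of $G$.
\end{enumerate}
It can be chosen de Rham if and only if moreover
\begin{enumerate}
\item[(3)] $\mu$ has a positive weight on every irreducible quotient of $U/[U,U]$.
\end{enumerate}
In either case it can be chosen to extend to $\cG_{K'}$ for a finite unramified extension $K'/K$.
\end{theorem}
\begin{proof}
Let $\rho$ be such a representation. Its cocharacter $\mu_\rho$ satisfies $\sigma(\mu_\rho)=\rho(\sigma)^{-1}\mu_\rho\,\rho(\sigma)$, which gives (1). Theorem \ref{thmsen} gives (2). Suppose that $\rho$ is de Rham and that all the weights of $\mu$ on an irreducible quotient $V$ of $U/[U,U]$ are $\leq0$. The surjection $G\to V\rtimes L$ defines a non-split extension of $\Qp$ by $V$ with weights $\leq0$. This contradicts Lemma \ref{lemmaderham}, so (3) holds.

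Conversely, assume (1) and (2). Recall that $T$ lies in a Borel subgroup of $L$ which is stable under $I_K$. We may take for $\mu$ the unique dominant cocharacter of $T$ in its class. By (1) it is fixed by $I_K$, so it is defined over a finite unramified extension of $K$. Put $s=d\mu$ and $\nu_0=0$. Then (2) gives (C1). The Galois conjugates of $\mu$ generate $G/[G,G]$ and $\fg_\Theta$ contains $[\fg,\fg]$, so $\fg_\Theta=\fg$.

Choose the $\nu_i$ by Lemma \ref{lemmacomplete}. Hypothesis \ref{hypothesis} holds with $K_1/K$ unramified. As $s$ is integral, Proposition \ref{propconstruction} gives a representation over an unramified extension of $K$, with open inertial image. Its Sen operator is conjugate to $d\mu$. So it is Hodge--Tate with cocharacter conjugate to $\mu$.

If (3) holds, take instead $\nu_i=0$ for all $i$. Then (C2) holds by Lemma \ref{lemmairreducible}. The resulting representation is cohomologous to $\mu\circ\chi$, which is the coboundary of $\mu(t)\in G(B_{\dR})$. So it is de Rham.
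\end{proof}

\begin{corollary}
A connected linear algebraic group $G$ is the monodromy group of a Hodge--Tate representation of some $I_K$ if and only if $G/[G,G]$ is a quotient of $\mathrm{Res}_{K'/\Qp}\mathbb G_m$ for some $K'$.
\end{corollary}
\begin{proof}
The condition says that $G/[G,G]$ is a torus generated by the Galois conjugates of one cocharacter. It is necessary by Theorem \ref{thmHT}. Conversely, lift a multiple of this cocharacter to a cocharacter $\mu$ of $T$ which is non-trivial in every simple factor of the adjoint group of $L$. A normal subgroup $H$ through which $\mu$ factors surjects onto $L$. So $G/H$ is unipotent, and it is trivial because $G/[G,G]$ is a torus. Now apply Theorem \ref{thmHT} with $\mu$ defined over $K$.
\end{proof}

\appendix
\section{Perturbation of cocycles}\label{appendix}
The ring $B_N$ is a $\Qp$-Banach algebra whose unit ball is the image of $A_{\mathrm{inf}}$. Let $V$ be a $\Qp$-representation of $\cG_K$. A stable lattice in $V$ gives an invariant norm on $V\otimes B_N$. We give $X=(V\otimes B_N)/V$ the quotient norm, and we give continuous cochains the supremum norm. A bar denotes the image in $X$.

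\begin{lemma}\label{lemmalinear}
Let $N$ be large for $V$.
\begin{enumerate}
\item We have $H^2(K,X)=0$. Moreover, $V$ is unobstructed if and only if $H^1(K,X)=0$.
\item If $V$ is unobstructed, there is a constant $\kappa$ with the following property. For every $z\in C^1(\cG_K,X)$ there is $b\in X$ with $|b|\leq\kappa|z|$ and $|z-db|\leq\kappa|dz|$.
\item If $V$ is unobstructed, so is every action of $\cG_K$ on $V$ which has the same Sen weights and is uniformly close enough to the given one.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Use the long exact sequence of $0\to V\to V\otimes B_N\to X\to0$, together with \eqref{eqdevissage} and $H^3(K,V)=0$.

(2) By (1), the maps $d:C^1\to Z^2$ and $d:X\to Z^1$ are surjections of Banach spaces. The open mapping theorem gives $z_1$ with $dz_1=dz$ and $|z_1|=O(|dz|)$. It then gives $b$ with $db=z-z_1$ and $|b|=O(|z-z_1|)=O(|z|)$.

(3) Let $d'$ be the differential for the new action, and assume $|d'-d|\leq(p\kappa)^{-1}$. If $d'z=0$, then $|dz|\leq(p\kappa)^{-1}|z|$. The element $b$ from (2) then satisfies $|z-d'b|\leq|z|/p$. Iterating, we see that $z$ is a coboundary for $d'$. Now apply (1).
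\end{proof}

\begin{proposition}\label{propnewton}
Let $\rho_0:\cG_K\to G(\Qp)$ be a homomorphism and let $H\subset G$ be a normal algebraic subgroup. Suppose that $V=\Lie H$ is unobstructed for $\Ad\rho_0$, and let $N$ be large for $V$. There are constants $\delta,\kappa'>0$ with the following property. If $a\in C^1(\cG_K,V\otimes B_N)$ satisfies $|a|\leq\delta$ and $\exp(a)\rho_0$ is a cocycle, then there is $a'\in C^1(\cG_K,V)$ such that
\[
|a'-a|\leq\kappa'|\bar a|\qquad\text{and}\qquad\exp(a')\rho_0\sim\exp(a)\rho_0\ \text{ over }B_N .
\]
In particular, $\exp(a')\rho_0$ is a homomorphism into $G(\Qp)$.
\end{proposition}
\begin{proof}
For small $v,w\in V\otimes B_N$, write $\log(e^ve^w)=v+w+R(v,w)$. The Campbell--Hausdorff series shows that $R$ maps $V\times V$ to $V$ and vanishes when $v=0$ or $w=0$. On a ball of small radius $r$ it is Lipschitz with constant $O(r)$. The implied constants below depend only on $\rho_0$, $H$ and $N$.

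The cocycle condition reads $da(\sigma,\tau)=-R(a(\sigma),\sigma a(\tau))$. Replace $a(\sigma)$ and $\sigma a(\tau)$ by nearest points of $V$. These points have norm at most $|a|$ and lie at distance at most $|\bar a|$. After the replacement, the value of $R$ lies in $V$. Hence $|d\bar a|=O(|a|\,|\bar a|)$.

By Lemma \ref{lemmalinear}(2) there is $b\in V\otimes B_N$ with $|b|=O(|\bar a|)$ and $|\bar a-d\bar b|=O(|a|\,|\bar a|)$. Define $a^+$ by $\exp(a^+)\rho_0=\exp(b)*(\exp(a)\rho_0)$. Since $|\bar a|\leq|a|$, we have $a^+=a-db+O(|a|\,|\bar a|)$. So there is $\kappa'\geq1$ such that, for all small $a$,
\[
|b|\leq\kappa'|\bar a|,\qquad|a^+-a|\leq\kappa'|\bar a|,\qquad|\overline{a^+}|\leq\kappa'|a|\,|\bar a| .
\]
Choose $\delta$ so that these estimates hold for $|a|\leq\kappa'\delta$ and so that $\kappa'^2\delta\leq1/p$. Put $a_0=a$ and $a_{k+1}=a_k^+$. By induction, $|a_k|\leq\kappa'\delta$ and $|\bar a_k|\leq p^{-k}|\bar a|$. So the $a_k$ converge to some $a'$ with $\overline{a'}=0$ and $|a'-a|\leq\kappa'|\bar a|$. The products of the successive elements $\exp(b)$ converge in $H(B_N)$, and their limit gives the required equivalence.
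\end{proof}

\end{document}
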